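\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}\newcommand{\wh}{\widehat}\newcommand{\tO}{\widetilde O}
\newcommand{\cB}{\mathcal B}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}\newcommand{\cY}{\mathcal Y}
\newcommand{\sd}{\mathsf d}\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The minimax rate of density estimation on an unknown submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
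We estimate at a point a density of H\"older smoothness $\beta$, bounded away from zero, from $n$ observations on an unknown $d$-dimensional submanifold of $\R^D$ with regularity $\alpha$ and reach bounded below. Berenfeld and Hoffmann obtained the rate $n^{-\alpha\wedge\beta/(2\alpha\wedge\beta+d)}$ and asked whether $\alpha$ affects the minimax rate when $d\ge2$. We show that it can, and we find the exponent. With $a=\alpha\vee1$, we construct an estimator with rate $n^{-\rho}$, where
\[
\rho=\min\Big\{\frac{\beta}{2\beta+d},\ \frac{a+2}{d},\ \frac{4a\beta(d+2a)}{d\,(\beta(d+4a)+2ad)}\Big\}.
\]
If $D\ge5d^2+12d$, this is the exact minimax order unless the third term is smaller than both others, which never happens for $\alpha\ge2$ or $d\le8$. In all cases, $\rho$ is the limit of the minimax exponent as $D\to\infty$. In particular, the classical rate $n^{-\beta/(2\beta+d)}$ holds for every $\alpha$ and $\beta$ when $d\le6$, and can fail as soon as $d=7$.
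\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $X_1,\dots,X_n$ be independent points of $\R^D$ whose common law has a density $f$ with respect to the volume of a $d$-dimensional submanifold $M$. The problem is to recover $f(x)$ at a given point $x\in M$. If $M$ is known and $f$ has smoothness $\beta$, the minimax rate is $n^{-\beta/(2\beta+d)}$, as in $\R^d$. If $M$ is unknown, then so are the measure that defines $f$ and the geodesics along which $f$ is smooth.

Berenfeld and Hoffmann \cite{BH} studied manifolds whose exponential maps have H\"older smoothness $\alpha+1$. Their kernel estimator achieves $n^{-\alpha\wedge\beta/(2\alpha\wedge\beta+d)}$, which is optimal if $\beta\le\alpha$. For curves they obtained $n^{-\beta/(2\beta+1)}$ whatever $\alpha$. They left open the case $d\ge2$, $\beta>\alpha$.

Kernel estimators on unknown manifolds are also analysed in \cite{OG,WW,BP}. Minimax results for Wasserstein and adversarial losses \cite{Div,TY,Ste} assume that the manifold has at least one more derivative than the density. The geometry itself is well understood. A $C^k$ manifold \cite{AL}, its volume measure in Wasserstein distance \cite{Div} and its geodesic distance \cite{ABL} can be estimated at the optimal rate $n^{-k/d}$, up to logarithms. To our knowledge, the question of \cite{BH} has remained open.

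\subsection{Main results}

Put $a=\alpha\vee1$, $\kappa=2ad/(d+4a)$ and
\begin{equation}\label{rho}
\rho_1=\frac{\beta}{2\beta+d},\qquad \rho_2=\frac{a+2}{d},\qquad
\rho_3=\frac{\beta(2a+\kappa)}{d(\beta+\kappa)},\qquad \rho=\rho_1\wedge\rho_2\wedge\rho_3 .
\end{equation}
We prove that the rate $n^{-\rho}$ is achievable in every ambient dimension (Theorem \ref{upper}). This improves on \cite{BH} by a power of $n$ whenever $\beta>\alpha$. We also prove that no larger exponent is valid in every ambient dimension (Theorem \ref{lower}). For example, if $d=20$, $\alpha=2$, $\beta\ge20/3$ and $D$ is large, the minimax rate is $n^{-1/5}$, where \cite{BH} gives $n^{-1/12}$.

The two new exponents have different origins. Let $\ve=n^{-1/d}$ be the typical spacing of the data. A deformation of $M$ between the data points can move $x$ by $\ve^{a+2}$ in intrinsic coordinates without changing the intrinsic geometry. This gives $\rho_2$. Wrinkles of wavelength $\delta\ll\ve$ can change the volume by a relative amount $\delta^{2a}$. They are seen only through close pairs of observations, and are partly masked by the roughness of $M$ at larger scales. This gives $\rho_3$.

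The estimator corrects a kernel estimator on a pilot manifold by linear and quadratic statistics. Corrections of this type come from functional estimation \cite{BR,Rob}, and close pairs play a similar part in variance estimation with random design \cite{SGWH}. Our reproducing formula for $f$ is a variant of the integral representations of Sobolev and Reshetnyak \cite{Res}. The lower bounds use Nash's embedding theorem \cite{N56} and a randomised form of his twists \cite{N54}.

\subsection{Organisation of the paper}

Section \ref{s:model} describes the model. Section \ref{s:main} states the theorems and builds the estimator in three steps. The proofs of these steps and of the lower bounds are in Appendix \ref{app}.

\section{Manifold-supported probability distributions}\label{s:model}

\subsection{The statistical model}

We use the model of \cite{BH}. Fix $x\in\R^D$, $2\le d<D$, $\alpha\ge0$ and $\beta>0$. For $s>0$, let $k=\lceil s\rceil-1$. For a map $F$ on a submanifold $M$, let $\|F\|_{\mathcal H^s}$ be the supremum over $z\in M$ of the $(s-k)$-H\"older constant of $d^k(F\circ\exp_z)$ on the injectivity ball at $z$.

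The class $\Sigma=\Sigma^d_{\alpha,\beta}(\tau,L,f_{\min},f_{\max},R)$ consists of the laws $P$ such that:
\begin{itemize}
\item[(i)] the support $M$ of $P$ is a smooth compact $d$-dimensional submanifold without boundary that contains $x$ and has reach at least $\tau>0$;
\item[(ii)] the inclusion $M\hookrightarrow\R^D$ has $\mathcal H^{\alpha+1}$ coefficient at most $L$;
\item[(iii)] $P$ has a density $f=f_P$ with respect to the volume of $M$, with $f_{\min}\le f\le f_{\max}$ and $\|f\|_{\mathcal H^\beta}\le R$.
\end{itemize}
We assume throughout that $f_{\min}>0$. For $p\ge1$ the minimax risk is
\[
\cR_n=\inf_{\wh f}\sup_{P\in\Sigma}\E_{P^{\otimes n}}\big[|\wh f-f_P(x)|^p\big]^{1/p}.
\]
All statements are for $n$ large. Constants in $\lesssim$ and $O(\cdot)$ may depend on $p$, on the parameters of the model, including $D$, and on the order of a derivative. The symbol $\tO$ also allows a power of $\log n$. We write $C^s$ for the usual H\"older norm on a Euclidean domain, with $C^{k+1}$ meaning $C^{k,1}$ for integers $k$. Bounds $|\partial^kF|\lesssim Ar^{-k}$ for $k\le\lceil s\rceil$, with $r\le1$, imply $\|F\|_{C^s}\lesssim Ar^{-s}$.

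\subsection{Some material from geometry}

Let $m=\lceil\beta\rceil$. In a chart of $M$, denote by $g$ the metric and by $\Gamma$ its Christoffel symbols. For $j<m$ define a field of symmetric $j$-linear forms by
\[
T_j(y)[v^j]=\frac{d^j}{dt^j}f(\exp_y tv)\Big|_{t=0}.
\]
Thus $T_0=f$. For a field $T$ of symmetric $j$-linear forms, set
\[
\sd T[v^{j+1}]=(\partial_vT)[v^j],\qquad (\Gamma\cdot T)[v^{j+1}]=j\,T[\Gamma(v,v),v^{j-1}].
\]

\begin{lem}\label{geo}
Let $P\in\Sigma$.
\begin{itemize}
\item[(i)] In a ball of fixed radius around $x$, $M$ is the graph over $T_xM$ of a function bounded in $C^{a+1}$.
\item[(ii)] In a chart where $g\asymp I$ and $|\Gamma|\lesssim1$, the $T_j$ are bounded, and for nearby $y,y'$
\begin{gather}
\sd T_j-T_{j+1}=\Gamma\cdot T_j\qquad(0\le j\le m-2),\label{system}\\
\big|(T_{m-1}(y')-T_{m-1}(y))[(y'-y)^{m-1}]\big|\lesssim|y'-y|^\beta.\label{top}
\end{gather}
\end{itemize}
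\end{lem}

\section{Density estimation at a fixed point}\label{s:main}

\subsection{Main results}

\begin{thm}[Upper bound]\label{upper}
For all $2\le d<D$, $\alpha\ge0$, $\beta>0$ and $p\ge1$, we have $\cR_n\lesssim n^{-\rho}$, with $\rho$ given by \eqref{rho}.
\end{thm}

\begin{thm}[Lower bounds]\label{lower}
Fix $d,\alpha,\beta,\tau,R$. Suppose that $L$ and $f_{\max}$ are large enough and $f_{\min}$ is small enough, depending only on these parameters.
\begin{itemize}
\item[(i)] If $D\ge5d^2+12d$, then $\cR_n\gtrsim n^{-\rho_1\wedge\rho_2}$.
\item[(ii)] For every $\eta>0$ there is $D(\eta)$ such that $\cR_n\gtrsim n^{-\rho-\eta}$ for all $D\ge D(\eta)$.
\end{itemize}
\end{thm}

Under the same conditions, $\cR_n\gtrsim n^{-\rho_1}$ for every $D>d$ \cite[Theorem 3.2]{BH}. Clearing denominators gives
\begin{align}
\rho_3<\rho_1&\iff\beta(d^2-4ad-16a^2)>2ad(d+4a),\label{window}\\
\rho_3<\rho_2&\iff\beta\big((3a-2)d+4a^2-8a\big)<2ad(a+2).\notag
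\end{align}
Some $\beta$ satisfies both inequalities if and only if $((2-a)d-8a^2)(d+2a)>0$. Also, $\rho_1\le\rho_2$ for all $\beta$ if and only if $d\le2a+4$. We obtain the following.

\begin{cor}
Assume the conditions of Theorem \ref{lower}.
\begin{itemize}
\item[(i)] If $d\le2a+4$, then $\cR_n\asymp n^{-\beta/(2\beta+d)}$ for all $\beta>0$ and $D>d$.
\item[(ii)] If $(2-a)d\le8a^2$, in particular if $\alpha\ge2$ or $d\le8$, then for all $\beta>0$ and $D\ge5d^2+12d$,
\[
\cR_n\asymp n^{-\beta/(2\beta+d)}\vee n^{-(a+2)/d}.
\]
\item[(iii)] In all cases, $\lim_{D\to\infty}\limsup_{n\to\infty}|\log\cR_n/\log n+\rho|=0$.
\end{itemize}
\end{cor}

Some remarks on the scope of these results. {\bf 1)} When $\rho_3<\rho_1\wedge\rho_2$, which requires $\alpha<2$, $d\ge9$ and $\beta$ in a bounded interval, we identify the exponent only in the limit $D\to\infty$. {\bf 2)} When $\rho<\rho_1$, we do not know the minimax rate in small codimension. {\bf 3)} The assumption $f_{\min}>0$ is made in \cite{BH} for curves and for adaptation, but not for their first upper bound. We do not treat $f_{\min}=0$. {\bf 4)} The estimator uses the parameters of the model, and we make no computational claim.

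\subsection{A pilot manifold}\label{s:pilot}

If $\beta\le2$, no pilot is needed (compare \cite{OG}). In the graph coordinates of Lemma \ref{geo}(i), the point with coordinate $y$ lies at squared distance $|y|^2+O(|y|^4)$ from $x$ and has normal coordinate $y+O(|y|^2)$. The volume element is $1+O(|y|^2)$. A smooth radial kernel of bandwidth $h$ therefore has bias $O(h^\beta+h^2)$, and the usual choice of $h$ gives $n^{-\rho_1}$. For the rest of the upper bound we assume $\beta>2$ and, without loss of generality, $p\ge2$. We set
\[
\ve=n^{-1/d},\qquad h=n^{-\rho/\beta}.
\]
By \eqref{rho}, $\ve\le h$ and
\begin{equation}\label{balance}
(nh^d)^{-1/2}+\ve^{a+2}+\ve^{2a}(\ve/h)^\kappa\lesssim h^\beta=n^{-\rho}.
\end{equation}

An event is \emph{overwhelming} if it fails with probability $O(n^{-A})$ for every $A$, uniformly over $\Sigma$. Our estimator is truncated to $[0,f_{\max}]$ and set to $0$ when undefined, so we may work on such events. Using independent Poisson sample sizes of mean $\nu=n/8$, whose sum is at most $n$ on an overwhelming event, we extract four independent Poisson processes of intensity $\nu P$. Averaging over this randomisation does not increase the risk.

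\begin{lem}\label{pilot}
The first two samples determine a smooth embedding $\wh\iota$ of a fixed ball of $\R^d$, with $\wh\iota(0)=x$, such that the following holds on an overwhelming event $\mathcal E$ depending on these samples.
\begin{itemize}
\item[(i)] The metric $\wh g$ of $\wh\iota$ satisfies $\wh g\asymp I$, and $|\partial^k\wh\iota|\lesssim\ve^{2-k}$ for $k\ge2$.
\item[(ii)] A neighbourhood of $x$ in $M$ of fixed size has a smooth parametrisation $\iota=\wh\iota+w$, where $w(0)=0$ and $w(y)$ is normal to the pilot at $\wh\iota(y)$. An observation $\iota(Y)$ determines $Y$ and $w(Y)$ by nearest-point projection.
\item[(iii)] The function $Z(y)=1+\ve^{-a-1}\|w(y+\ve\,\cdot)\|_{C^{a+1}(B(0,8))}$ satisfies $\sup Z=\tO(1)$, and $\sup_y\E[Z(y)^r\mathbf 1_{\mathcal E}]\lesssim1$ for each fixed $r$.
\end{itemize}
\end{lem}

We now work in the chart $\iota$, and denote by $\cY_3,\cY_4$ the coordinates of the last two samples. By (ii), the metric of $M$ is $g=\wh g+e$, with
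\begin{equation}\label{metric}
e_{ij}=-2\ip{\partial_{ij}\wh\iota}{w}+\ip{\partial_iw}{\partial_jw},\qquad |e|\lesssim\ve^{a+1}Z^2,\qquad|\partial e|\lesssim\ve^aZ^2 .
\end{equation}
In particular, Lemma \ref{geo}(ii) applies. With $\wh J=\sqrt{\det\wh g}$, the density of the coordinates is
\begin{equation}\label{mu}
\mu=f\sqrt{\det g}=f\wh J\,\big(1+\tfrac12\wh g^{ij}e_{ij}+O(|e|^2)\big).
\end{equation}

\subsection{Estimating averages of the metric}\label{s:metric}

Averages of $e$ against known weights can be estimated more precisely than $e$ itself.

\begin{prp}\label{avg}
Let $\ve\le s\lesssim h$. Let $\phi$ be a field of symmetric matrices, computed from the first three samples and supported in $B(0,s)$, with $|\partial^k\phi|\lesssim s^{-d}\ve^{-k}$ for $k\le\lceil a\rceil+1$. There is a statistic $\wh I(\phi)$ such that
\[
\E\Big[\Big|\wh I(\phi)-\int\phi^{ij}e_{ij}\Big|^p\mathbf 1_{\mathcal E}\Big]^{1/p}\lesssim\ve^{a+2}+n^{-1/2}+\ve^{a+1}(\ve/s)^{d/2}+\ve^{2a}(\ve/s)^\kappa .
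\]
\end{prp}

\subsection{A corrected kernel estimator}\label{s:kernel}

The next result expresses $f(x)$ through a kernel average and two averages of $e$.

\begin{prp}\label{rep}
The first three samples determine a function $\Psi$ and fields of symmetric matrices $\phi_0,\phi_1$, all supported in a ball $B(0,Ch)$, such that on an overwhelming event depending on these samples
\[
f(x)=\int\Psi\,\frac{\mu}{\wh J}+\int(\phi_0+\phi_1)^{ij}e_{ij}+O(h^\beta+\ve^{a+2}).
\]
On this event $|\Psi|\lesssim h^{-d}$ and, for $k\le\lceil a\rceil+1$,
\[
|\partial^k\phi_0|\lesssim h^{-d}\ve^{-k},\qquad|\partial^k\phi_1(y)|\lesssim|y|^{1-d}(|y|\wedge\ve)^{-k}.
\]
\end{prp}

\begin{proof}[Proof of Theorem \ref{upper}]
With a smooth dyadic partition of unity, write $\phi_1=\phi_*+\sum_s s\,\phi_{(s)}$. Here $\phi_*$ is supported in $B(0,\ve)$, the sum is over dyadic $s$ with $\ve\le s\lesssim h$, and $\phi_{(s)}$ satisfies the assumptions of Proposition \ref{avg} at radius $s$. The estimator is the truncation to $[0,f_{\max}]$ of
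\[
\wh f=\frac1\nu\sum_{Y\in\cY_4}\frac{\Psi(Y)}{\wh J(Y)}+\wh I(\phi_0)+\sum_ss\,\wh I(\phi_{(s)}).
\]
We bound errors in $L^p$ on the event of Proposition \ref{rep}. The first term has stochastic error $O((nh^d)^{-1/2})$ by Rosenthal's inequality. The error of $\wh I(\phi_0)$ is $O(h^\beta)$ by Proposition \ref{avg} and \eqref{balance}. The omitted term $\int\phi_*^{ij}e_{ij}$ is $O(\ve^{a+2})$ by \eqref{metric} and Lemma \ref{pilot}(iii). Finally,
\[
\sum_ss\,\ve^{a+1}(\ve/s)^{d/2}+\sum_ss\,\ve^{2a}(\ve/s)^\kappa\lesssim\ve^{a+2}+n^{-1/2}.
\]
Indeed, the first sum is $O(\ve^{a+2})$ if $d>2$ and $O(\ve^2)$ if $d=2$. The second is $O(\ve^{2a+1})$ if $d>4a$, since then $\kappa>1$. Otherwise it is $O(\ve^{2a})$, and $\ve^{2a}\le n^{-1/2}$. We conclude by \eqref{balance}.
\end{proof}

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{geo}}

The reach condition bounds the second fundamental form by $1/\tau$ and the injectivity radius from below by $\pi\tau$. It also makes Euclidean and geodesic distances equivalent below $\tau/2$; see \cite[Section 2.4 and Appendix A.1]{BH}. This gives (i) if $a=1$. If $\alpha>1$, interpolation bounds $\exp_x-x$ in $C^{a+1}$ on $B(0,\pi\tau/2)$, and we invert its tangential component.

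Interpolation also bounds the derivatives of $f\circ\exp_z$, hence the $T_j$. Along a geodesic $\gamma$ we have $(f\circ\gamma)^{(j)}=T_j(\gamma)[\dot\gamma^j]$ and $\ddot\gamma=-\Gamma(\dot\gamma,\dot\gamma)$. Differentiating gives \eqref{system}. If $\gamma:[0,1]\to M$ is minimising from $y$ to $y'$, then $\dot\gamma=y'-y+O(|y'-y|^2)$, and $(f\circ\gamma)^{(m-1)}$ varies by $O(|y'-y|^\beta)$. Since $m\ge\beta$, \eqref{top} follows. \qed

\subsection{Proofs of Sections \ref{s:pilot} and \ref{s:metric}}

Fix a smooth even kernel $\psi$ on $\R^d$, supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,\lceil a\rceil$. For any kernel, write $\psi_r=r^{-d}\psi(\cdot/r)$.

\begin{proof}[Proof of Lemma \ref{pilot}]
Take $x=0$ and a small constant $r_1$. Choose a $d$-plane through $0$ minimising the largest distance to the points of the first sample in $B(0,r_1)$. For $T_xM$ this distance is $O(r_1^2)$. On an overwhelming event there are sample points within $O(r_1^2)$ of $r_1/2$ times each vector of an orthonormal basis of $T_xM$. The angle between the two planes is then $O(r_1)$. So $M$ is, near $0$, the graph over the chosen plane of a function $u$ with $u(0)=0$ and $\|u\|_{C^{a+1}}\le C_0$, a known constant.

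Let $\bar u$ be any function with $\bar u(0)=0$ and $\|\bar u\|_{C^{a+1}}\le C_0$ that interpolates the second sample. These functions form a nonempty compact set for the uniform norm, so the choice can be made measurably.

Fix finitely many small balls in $B(0,1)$ with the following property: a polynomial of degree $\lceil a\rceil$ is uniformly controlled by its values at any choice of one point in each ball. Let $\varrho(y)$ be the least $r\in\{\ve,2\ve,4\ve,\dots\}$ such that their images under $\zeta\mapsto y+r\zeta$ all contain a projected sample point. The projected density is bounded below. Hence $\mathbb P(\varrho(y)>t\ve)\lesssim e^{-ct^d}$ for $t\lesssim\log n$, and $\sup\varrho\lesssim\ve\log n$ on an overwhelming event. This defines $\mathcal E$. The Taylor polynomial of $u-\bar u$ at $y$ is $O(\varrho(y)^{a+1})$ at these sample points, hence on $B(y,\varrho(y))$. Therefore, for fixed $C$,
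\begin{equation}\label{interp}
\|(u-\bar u)(y+\ve\,\cdot)\|_{C^{a+1}(B(0,C))}\lesssim\varrho(y)^{a+1}.
\end{equation}
Put $\wh u=\psi_\ve*\bar u-\psi_\ve*\bar u(0)$ and $\wh\iota(y)=(y,\wh u(y))$. Then (i) holds, and \eqref{interp} remains true with $\wh u$ in place of $\bar u$.

Dilate the ambient space by $1/\ve$ around $\wh\iota(y)$. The pilot now has bounded derivatives of all orders. So has the map sending a nearby point to its foot point and its normal displacement. The dilated $M$ is a vertical graph over the pilot, of $C^{a+1}$ norm $O(\varrho(y)^{a+1}/\ve)=o(1)$. Its foot-point map minus the identity, and its normal displacement, obey the same bound. The foot-point map is thus everywhere $C^1$-close to the identity. Inverting it gives (ii) and $Z(y)\lesssim(\varrho(y)/\ve)^{a+1}$, whence (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{avg}]
\emph{Weights.} Let $\wh\mu(y)$ be $\wh J(y)$ times the truncation to $[f_{\min},f_{\max}]$ of
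\[
\nu^{-1}\sum_{Y\in\cY_3}\psi_{\sqrt\ve}(y-Y)/\wh J(Y).
\]
Since $\beta>2$, \eqref{system} shows that $f$ has bounded second derivatives in our chart. By \eqref{mu} and Rosenthal's inequality, every moment norm of $\mu(y)/\wh\mu(y)-1$ on $\mathcal E$ is $O(\ve+n^{-1/4})$. Distinguishing $d\ge4$ from $d<4$, we see that
\begin{equation}\label{weights}
\ve^{a+1}(\ve+n^{-1/4})\lesssim\ve^{a+2}+n^{-1/2}.
\end{equation}

\emph{Reduction to values of $w$.} Put $W^{ij}=\phi^{ij}w$. By \eqref{metric} and integration by parts,
\[
\int\phi^{ij}e_{ij}=\int\Phi+\int\ip{\partial_iW^{ij}}{\partial_jw},\qquad
\Phi=-2\phi^{ij}\ip{\partial_{ij}\wh\iota}{w}+\tfrac12(\partial_{ij}\phi^{ij})|w|^2 .
\]
Here $|\Phi|\lesssim s^{-d}\ve^{a+1}Z^2\mathbf 1_{B(0,s)}$. Let $\delta=\ve(\ve/s)^{d/(d+4a)}\le\ve$ and $K=2\psi-\psi*\psi$. Define
\[
H(y,y')=\tfrac12\,\partial_{ij}K_\delta(y-y')\,\ip{W^{ij}(y)-W^{ij}(y')}{w(y)-w(y')}.
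\]
As $\partial_{ij}K_\delta$ is even and has integral zero, $\iint H=\int\ip{\partial_iW^{ij}}{K_\delta*\partial_jw}$. Consequently
\begin{align*}
\Big|\int\ip{\partial_iW^{ij}}{\partial_jw}-\iint H\Big|
&=\Big|\int\ip{\partial_iW^{ij}-\psi_\delta*\partial_iW^{ij}}{\partial_jw-\psi_\delta*\partial_jw}\Big|\\
&\lesssim\delta^{2a}s^{-d}\int_{B(0,2s)}Z^2,
\end{align*}
because $\partial W$ and $\partial w$ have local $C^a$ seminorms $O(s^{-d}Z)$ and $O(Z)$. Note that $\delta^{2a}=\ve^{2a}(\ve/s)^\kappa$. Moreover
\begin{equation}\label{Hbound}
|H(y,y')|\lesssim s^{-d}\delta^{-d}\ve^{2a}Z(y)^2\,\mathbf 1\{|y|\le3s,\ |y-y'|\le2\delta\}.
\end{equation}

\emph{The statistic.} The quantity
\[
\wh I(\phi)=\frac1\nu\sum_{Y\in\cY_4}\frac{\Phi(Y)}{\wh\mu(Y)}+\frac1{\nu^2}\sum_{Y\ne Y'\in\cY_4}\frac{H(Y,Y')}{\wh\mu(Y)\wh\mu(Y')}
\]
is observable. Given the first three samples, its mean is $\int\Phi+\iint H$ with a factor $\mu/\wh\mu$ inserted in each variable. By the Minkowski and Cauchy--Schwarz inequalities, these factors cost at most \eqref{weights} in $L^p$.

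Let $\bar Z_r$ be the average of $Z^{2r}$ over $B(0,4s)$. Rosenthal's inequality bounds the conditional $L^p$ fluctuation of the first sum by $C\ve^{a+1}(ns^d)^{-1/2}\bar Z_p^{1/p}$, and $(ns^d)^{-1/2}=(\ve/s)^{d/2}$.

For the second sum, divide $\R^d$ into cubes $c$ of diameter $\delta$. Let $S_c$ be the contribution of the pairs with $Y\in c$, and $N_c$ the number of points within $2\delta$ of $c$. Put $\mathsf n=n^2s^d\delta^d=(s/\ve)^{2\kappa}\ge1$. The bound \eqref{Hbound} holds with $Z$ evaluated at any point of the cube containing $y$, so
\[
|S_c|\lesssim\ve^{2a}\,\mathsf n^{-1}(\inf\nolimits_cZ)^2N_c(N_c-1).
\]
The variable $N_c$ is Poisson with mean $O(n\delta^d)=O(1)$. Thus every moment of $N_c(N_c-1)$ is $O(n^2\delta^{2d})$. Summing over the $O((s/\delta)^d)$ relevant cubes gives, conditionally,
\[
\sum_c\E|S_c|^r\lesssim\ve^{2ar}\mathsf n^{1-r}\bar Z_r\qquad(r=2,p).
\]
The $S_c$ split into boundedly many independent families. Rosenthal's inequality bounds the fluctuation by $C\ve^{2a}\mathsf n^{-1/2}\bar Z_p^{1/p}$, and $\mathsf n^{-1/2}=(\ve/s)^\kappa$. We conclude with Lemma \ref{pilot}(iii).
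\end{proof}

\subsection{Proof of Proposition \ref{rep}}

We use the variable $z=y/h$ and put $\sigma=\ve/h$. We write
\begin{itemize}
\item $F\in\cB$ if $|\partial^kF|\lesssim\sigma^{-k}$ on a large fixed ball;
\item $F\in\cK$ if $F$ is supported in a fixed ball and $|\partial^kF(z)|\lesssim|z|^{1-d}(|z|\wedge\sigma)^{-k}$ for $z\ne0$.
\end{itemize}
The product of an element of $\cB$ and one of $\cK$ is in $\cK$. Below there are boundedly many operations, each with a compactly supported kernel. It is therefore enough to start with a sufficiently large ball and sufficiently many derivatives.

\begin{lem}\label{conv}
Let $G$ be compactly supported with $|\partial^kG(z)|\lesssim|z|^{1-d-k}$ for all $k$, and let $0<\sigma\le1$. If $F\in\cK$, then $G*F$ and $\partial(G*F)/\log(2/\sigma)$ are in $\cK$. The same holds for $\cB$.
\end{lem}

\begin{proof}
Fix $z$ and let $r=|z|\wedge\sigma$. Split $G$ smoothly into a part supported in $B(0,r/2)$ and a part vanishing on $B(0,r/4)$. For $k\ge1$, put the derivatives on $F$ in the first convolution and on $G$ in the second. This gives
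\[
|\partial^k(G*F)(z)|\lesssim r^{1-k}\Big(|z|^{1-d}+\int_{|t|\ge r/4}|t|^{-d}|z-t|^{1-d}dt\Big)\lesssim r^{1-k}|z|^{1-d}\log(2|z|/r).
\]
Also $|G*F(z)|\lesssim|z|^{1-d}$ on bounded sets, as $d\ge2$. The claim for $\cK$ follows. For $\cB$, use the same splitting with $r=\sigma$.
\end{proof}

\emph{Step 1: a reproducing formula.} Let $U_j(z)=h^jT_j(hz)$, $U=(U_0,\dots,U_{m-1})$ and $\Gamma_h(z)=h\Gamma(hz)$. By \eqref{system},
\[
F_j:=\sd U_j-U_{j+1}=\Gamma_h\cdot U_j\qquad(j\le m-2).
\]
Note that $F_0=0$. We write $F=\Gamma_h\cdot U$; this involves only the $U_j$ with $j\ge1$.

Let $\psi_0$ be smooth, of integral one and supported in an annulus. The tensor $\omega_j=(-1)^j\partial^j\psi_0/j!$ satisfies $\int\omega_j(t)\,T[t^j]\,dt=T$ for each constant symmetric $j$-linear form $T$. Hence
\[
U_j(z)=\int\omega_j(t)\,U_j(z-t)[t^j]\,dt+\int\omega_j(t)\,(U_j(z)-U_j(z-t))[t^j]\,dt .
\]
The first term is a convolution with a smooth kernel. For $j=m-1$, the second term is $O(h^\beta)$ by \eqref{top}. For $j\le m-2$, integrating along the segment from $z-t$ to $z$ shows that it equals $k_j*\sd U_j=k_j*(U_{j+1}+F_j)$, where
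\[
k_j(t)T=T[t^{j+1}]\int_1^\infty\omega_j(rt)\,r^{j+d-1}dr .
\]
This kernel is compactly supported, smooth away from $0$ and homogeneous of degree $1-d$ near $0$.

Substitute these identities into one another, from $j=m-1$ downwards. In each smooth convolution of $U_j$ with $j\ge1$, replace $U_j$ by $\sd U_{j-1}-F_{j-1}$ and integrate by parts, until only $U_0$ remains. We get, on any fixed ball,
\begin{equation}\label{flat}
U=\Pi*U_0+G*(\Gamma_h\cdot U)+O(h^\beta).
\end{equation}
The kernels $\Pi$ and $G$ are fixed and compactly supported, and $\Pi$ is smooth. Up to a smooth kernel, the entry $G_{ji}$ equals $k_j*\dots*k_i$ if $j\le i$ and $0$ otherwise, for $1\le i\le m-2$.

By Lemma \ref{conv} with $\sigma=1$, $G$ satisfies the assumption of that lemma. Each $G_{0i}$ has at least two factors, so $G_{0i},\partial G_{0i}\in\cK$. For $U=(1,0,\dots,0)$ and $F=0$ the derivation of \eqref{flat} has no remainder, which shows that $\int\Pi_j=0$ for $j\ge1$.

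\emph{Step 2: expansion around the pilot.} Let $\wh\Gamma$ be the Christoffel symbols of $\wh g$, and $\wh\Gamma_h=h\wh\Gamma(h\,\cdot)$. By Lemma \ref{pilot}(i), $\wh\Gamma_h\in h\cB$. With $\wh\nabla$ the connection of $\wh g$,
\[
\Gamma^k_{ij}-\wh\Gamma^k_{ij}=\tfrac12g^{kl}(\wh\nabla_ie_{jl}+\wh\nabla_je_{il}-\wh\nabla_le_{ij}).
\]
Replace $g^{kl}$ by $\wh g^{kl}$ and use \eqref{metric}. With $e_h=e(h\,\cdot)$, this gives
\begin{equation}\label{lin}
\Delta:=\Gamma_h-\wh\Gamma_h=\cL e_h+\tO(h\ve^{2a+1}),\qquad\cL e_h=\tO(h\ve^a).
\end{equation}
Here $\cL=A_1\partial+A_0$ is a known operator with $A_1,\partial A_1,A_0\in\cB$.

Define the known operators $AV=G*(\wh\Gamma_h\cdot V)$ and $\cN=\sum_{l<m}A^l$. In the uniform norm $A$ is $O(h)$. Iterating \eqref{flat} $m$ times yields
\begin{equation}\label{neumann}
U=U^\circ+\cN G*(\Delta\cdot U)+O(h^\beta),\qquad U^\circ=\cN(\Pi*U_0).
\end{equation}
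Call a tuple $V$ \emph{regular} if $V_0\in\cB$ and $V_j,\partial V_j\in h\cB$ for $j\ge1$. Since $\int\Pi_j=0$ for $j\ge1$ and $|\partial U_0|\lesssim h$, the tuple $\Pi*U_0$ is regular. By Lemma \ref{conv} and $h\log n\le1$, the operator $A$ preserves regularity. So $U^\circ$ is regular.

\emph{Step 3: a preliminary estimate of $U$.} First, \eqref{lin} and \eqref{neumann} give $U-U^\circ=\tO(h\ve^a+h^\beta)$. Hence
\[
G*(\Delta\cdot U)=G*(\cL e_h\cdot U^\circ)+\tO(\ve^{a+1}+h^\beta).
\]
Split $G$ smoothly at radius $\sigma$. The inner part contributes $\tO(\sigma h\ve^a)=\tO(\ve^{a+1})$. In the outer part we integrate by parts and get $O(\log(2/\sigma)\sup|e|)=\tO(\ve^{a+1})$. Thus $U-U^\circ=\tO(\ve^{a+1}+h^\beta)$.

Now set
\[
\wh V(z)=\frac1{\nu h^d}\sum_{Y\in\cY_3}\frac{\Pi(z-Y/h)}{\wh J(Y)},\qquad\wh U=\cN\wh V.
\]
Use \eqref{mu} for the mean, and Bernstein's inequality on a fine grid for the fluctuation. On an overwhelming event, $\wh V-\Pi*U_0$ and its derivatives up to a fixed order are $\tO(\ve^{a+1}+(nh^d)^{-1/2})$. This is $o(h)$, by \eqref{balance} and $\beta>2$. On this event $\wh U$ is regular and
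\begin{equation}\label{prelim}
\wh U-U=\tO(\ve^{a+1}+h^\beta).
\end{equation}

\emph{Step 4: evaluation at the origin.} The component of index $0$ of \eqref{neumann} at $z=0$ reads
\[
f(x)=\int\Psi_0U_0+\int\ip{S}{\Delta\cdot U}+O(h^\beta).
\]
The kernel $\Psi_0$ is known and compactly supported. It is an integral of translates of $\Pi$ against a bounded measure, so its derivatives are bounded. The kernel $S=\sum_{l<m}S^{(l)}$ is known too. Its first term is $S^{(0)}_i(z)=G_{0i}(-z)$. The term $S^{(l+1)}$ is obtained from $S^{(l)}$ by applying the transpose of $\wh\Gamma_h$ and then convolving with the reflected transpose of $G$. Step 1 and Lemma \ref{conv} give $S,\partial S\in\cK$.

By \eqref{lin} and \eqref{prelim}, replacing $\Delta\cdot U$ by $\cL e_h\cdot\wh U$ costs $\tO(h\ve^{2a+1}+h^{1+\beta})$. This is $O(\ve^{a+2}+h^\beta)$, because $a\ge1$ and $h$ is a negative power of $n$. We next integrate by parts. There is no boundary term at $0$, since $\partial S\in\cK$ implies $S=o(|z|^{1-d})$. As $\wh U$ is regular,
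\[
\int\ip{S}{\cL e_h\cdot\wh U}=\int\widetilde\phi_1^{\,ij}(e_h)_{ij}\quad\text{with a known symmetric }\widetilde\phi_1\in h\cK .
\]
Similarly, \eqref{mu} and \eqref{prelim} give
\[
\int\Psi_0U_0=\int\Psi_0(z)\,\frac{\mu}{\wh J}(hz)\,dz+\int\widetilde\phi_0^{\,ij}(e_h)_{ij}+O(\ve^{a+2}+h^\beta),
\]
where $\widetilde\phi_0=-\frac12\Psi_0\wh U_0\,\wh g^{-1}(h\,\cdot)\in\cB$. The proposition follows with $\Psi=h^{-d}\Psi_0(\cdot/h)$ and $\phi_i=h^{-d}\widetilde\phi_i(\cdot/h)$. \qed

\subsection{Isometric embeddings of the torus}\label{a:tools}

Both lower bounds use Le Cam's inequality \cite[Chapter 2]{Tsy}. If two priors on $\Sigma$ give $f_P(x)$ the constant values $t_0$ and $t_1$, then $\cR_n\gtrsim|t_0-t_1|(1-\mathrm{TV})$. Here $\mathrm{TV}$ is the total variation distance between the two laws of the sample.

Let $\T=\R^d/\Z^d$. For a map $F$ into a Euclidean space, $dF^2$ denotes the pull-back of the metric. Appending coordinates to a map adds the pull-backs. Let $\Omega$ consist of the $d^2$ vectors $\mathbf e_i$ and $\mathbf e_i\pm\mathbf e_j$, $i<j$. The forms $\ip\omega{dy}^2$, $\omega\in\Omega$, span all quadratic forms and sum to $(2d-1)dy^2$. So, if $4\pi^2r^2(2d-1)=1$, the map
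\[
E(y)=\big(re^{2\pi i\ip\omega y}\big)_{\omega\in\Omega}\in\R^{2d^2}
\]
is an embedding with $dE^2=dy^2$. We pad it with zero coordinates when needed.

A map has \emph{scale} $\ell$ if $|\partial^kF|\lesssim\ell^{a+1-k}$ for all $k\ge0$. A \emph{perturbation} is a sum of boundedly many maps whose scales tend to $0$. It is bounded in $C^{a+1}$ and tends to $0$ in $C^s$ for $s<a+1$.

\emph{Compensation.} Nash's theorem \cite{N56} embeds every smooth compact Riemannian $d$-manifold smoothly and isometrically in $\R^{d(3d+11)/2}$. Given a fixed smooth field $Q$ of quadratic forms on $\T$, apply it to $c\,dy^2-Q$ with $c$ large. We get a smooth $\Xi$ with $Q+d\Xi^2=c\,dy^2$. Let $1/\ell$ be an integer and $0\le b\lesssim\ell^a$. Appending the map $b\ell\,\Xi(y/\ell)$, which has scale $\ell$, turns a term $b^2Q(y/\ell)$ of a metric into $cb^2dy^2$. We say that this term is \emph{compensated}.

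\emph{Membership in the model.} Suppose that $\iota-E$ and $\phi-\mathrm{id}$ are perturbations and that $d\iota^2=\phi^*g$. Suppose also that $g\to dy^2$ and that the exponential maps of $g$ are bounded in $C^{a+1}$ on bounded sets. Then $\phi$ is a diffeomorphism of $\T$, and $\iota$ is uniformly bi-Lipschitz with bounded second derivatives. The reach of $M=\iota(\T)$ is the infimum of $|z'-z|^2/(2\operatorname{dist}(z'-z,T_zM))$ over $z\neq z'$ in $M$ \cite[Theorem 4.18]{Fed}, so it is bounded below. The exponential maps of $M$ are $\iota\circ\phi^{-1}\circ\exp^g$, so they are bounded in $C^{a+1}$.

We translate $M$ so that $\iota(0)=x$. The densities below are bounded above and below and have bounded $\mathcal H^\beta$ coefficient. A fixed dilation about $x$ then meets the constraints $\tau$ and $R$, and changes the values of $f$ by a constant factor. The other constraints hold for $L,f_{\max}$ large and $f_{\min}$ small.

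\subsection{Proof of Theorem \ref{lower}(i)}

It suffices to prove $\cR_n\gtrsim n^{-\rho_2}$. Take $\ell\asymp\ve$ with $1/\ell$ an integer and $n\ell^d\le1/3$. Let $v$ be a smooth vector field supported in $(-1/2,1/2)^d$ and equal to $\mathbf e_1$ near $0$. Choose linear combinations $b_\omega$ of the entries of $\partial v$ such that
\[
8\pi^2r\sum_\omega b_\omega\ip\omega{dy}^2=2\ip{dy}{dv}.
\]
Then $b_\omega(0)=0$. Extend $v$ and $b_\omega$ periodically. For $\vartheta=\pm1$, let $s_\vartheta$ equal $\vartheta$ on the cube $\mathsf Q=(-\ell/2,\ell/2)^d$ and $1$ elsewhere on $\T$. Define the smooth maps
\[
V_\vartheta=s_\vartheta\ell^{a+2}v(y/\ell),\qquad
E_\vartheta=\Big(\big(r+s_\vartheta\ell^{a+1}b_\omega(y/\ell)\big)e^{2\pi i\ip\omega y}\Big)_\omega .
\]
Since $s_\vartheta^2=1$,
\[
dE_\vartheta^2=dy^2+2\ip{dy}{dV_\vartheta}+\ell^{2a+2}Q_1(y/\ell)+\ell^{2a}Q_2(y/\ell),
\]
where $Q_1=4\pi^2\sum b_\omega^2\ip\omega{dy}^2$ and $Q_2=\sum db_\omega^2$ do not depend on $\vartheta$. Compensate these two terms. The metric becomes $\lambda^2dy^2+2\ip{dy}{dV_\vartheta}$, with a constant $\lambda\to1$. Finally append $V_1/\lambda$, and note that $dV_1^2=dV_{-1}^2$. The resulting map $\iota_\vartheta$ takes values in $\R^{5d^2+12d}$ and satisfies
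\[
d\iota_\vartheta^2=\phi_\vartheta^*(\lambda^2dy^2),\qquad\phi_\vartheta=\mathrm{id}+V_\vartheta/\lambda^2.
\]
Both manifolds are flat, and Section \ref{a:tools} applies. The two maps $\iota_{\pm1}$ agree at $0$ and outside $\mathsf Q$, and $\phi_\vartheta$ preserves $\mathsf Q$.

Let $P_\vartheta$ be the image under $\iota_\vartheta\circ\phi_\vartheta^{-1}$ of the law with density $F(y)=1+\frac12\sin2\pi y_1$. In flat coordinates its density is $\lambda^{-d}F$, which has bounded derivatives of all orders. We have $\mathrm{TV}(P_1^{\otimes n},P_{-1}^{\otimes n})\le\frac32n\ell^d\le\frac12$. The two values
\[
f_{P_\vartheta}(x)=\lambda^{-d}F(\vartheta\lambda^{-2}\ell^{a+2}\mathbf e_1)
\]
differ by an amount of order $\ell^{a+2}\asymp n^{-\rho_2}$. \qed

\subsection{Proof of Theorem \ref{lower}(ii)}

By part (i) we may assume $\rho=\rho_3<\rho_1$. Then \eqref{window} gives $d>4a$ and $\beta>2a$.

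\emph{Step 1: scales.} Let $N$ be a large integer, on which constants may now depend, and put $a_N=aN/(N+1)$. Take $t$ slightly larger than
\[
t_N=\frac{2+4a_N/d}{d+2ad/\beta+4a_N}.
\]
As $N\to\infty$, $2at_N\to\rho_3$. We can thus make $2at$ arbitrarily close to $\rho_3$. Since $\beta>2a$ and $\kappa<2a$, we can also ensure $1/d<t<2/d$ and $2at/\beta<1/d$. Choose negative powers of two
\[
\ell_0=\delta\asymp n^{-t},\qquad\ell_j\asymp\delta(\ve/\delta)^{j/(N+1)}\quad(1\le j\le N+1),\qquad\ell_*=\ell_N^2,
\]
and redefine $h=\delta^{2a/\beta}$. Then $\ell_*\ll\delta\ll\ell_1\ll\dots\ll\ell_N\ll\ve\ll h$. The condition $t>t_N$ means that
\begin{equation}\label{budget}
n^2h^d\delta^d(\delta/\ve)^{4a_N}\to0 .
\end{equation}

\emph{Step 2: twists.} Fix a smooth $\chi\ge0$ supported in $(-1,1)^d$ with $\sum_{q\in\Z^d}\chi(\cdot-q)^2=1$. At scale $\ell$, let $\chi_q(y)=\chi(y/\ell-q)$ for $q\in(\Z/\ell^{-1}\Z)^d$, and call $\ell(q+(-3,3)^d)$ the \emph{cube} of $q$. Given maps $F_q$ supported in these cubes, let $\bigoplus_qF_q$ have one block for each class of $q$ modulo $8$, equal to the sum of the $F_q$ in that class. Cubes in one class are $2\ell$ apart. So $\mathbf F=\bigoplus F_q$ satisfies $d\mathbf F^2=\sum dF_q^2$ and
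\begin{equation}\label{glue}
\ip{\mathbf F(y)}{\mathbf F(y')}=\sum_q\ip{F_q(y)}{F_q(y')}\qquad\text{if }|y-y'|_\infty<2\ell .
\end{equation}
For a real function $u$ on $\T$ and independent uniform phases $\theta_q$, set
\[
\Tw_\ell(u)=\ell^{a+1}\bigoplus_q\chi_q\exp\big(i(u/\ell^{a+1}+\theta_q)\big).
\]
This map has constant norm $\ell^{a+1}$ and metric $du^2+\ell^{2a}Q_\chi(y/\ell)$, where $Q_\chi=\sum_qd\chi(\cdot-q)^2$. It has scale $\ell$ if $|\partial^ku|\lesssim\ell^{a+1-k}$ for $k\ge1$. Its values at points that share no set $\{\chi_q\ne0\}$ have a joint law free of $u$.

\emph{Step 3: masks.} Let $v$ be a smooth vector field supported in $(-2,2)^d$, with $v(\zeta)=\zeta$ on $[-1,1]^d$. Let $\bar\chi$ be a cutoff supported in $(-3,3)^d$ and equal to $1$ on $[-2,2]^d$. Put $B_0(\zeta)=(\ip v\zeta,\bar\chi,v,\bar\chi\zeta)$ and, with $c_0$ large,
\[
B=\Big(B_0,\ \chi\sqrt{c_0-\textstyle\sum_q|B_0(\cdot-q)|^2}\Big).
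\]
Then $\sum_q|B(\cdot-q)|^2=c_0$. Expanding the right-hand side below shows that there is a symmetric matrix $\mathsf S$ of norm one with
\[
\ip{B(\zeta)}{\mathsf SB(\zeta')}=\bar\chi(\zeta)\bar\chi(\zeta')\ip{v(\zeta)-v(\zeta')}{\zeta-\zeta'}.
\]
To each cube $q$ of each scale $\ell_j$, $1\le j\le N$, attach an independent variable $\xi_q$. Its density is $\pi_0^2$, where $\pi_0\geq0$ is smooth and supported in $(-1/2,1/2)$. Define
\[
b_q(y)=\ell_j^{a+1}(I-\xi_q\mathsf S)^{1/2}B(y/\ell_j-q),\qquad V_j(y)=\ell_j^{2a+1}\sum_q\xi_q\,v(y/\ell_j-q).
\]
The norm $|b_q|$ does not depend on $\xi_q$, and $\sum_q|b_q|^2=c_0\ell_j^{2a+2}$. Differentiating $\ip{b_q(y)}{b_q(y')}$ in $y$ and $y'$ on the diagonal gives
\[
\sum_qdb_q^2=2\ip{dy}{dV_j}+\ell_j^{2a}Q_B(y/\ell_j),\qquad Q_B=\sum_qdB(\cdot-q)^2 .
\]
Moreover, if $\chi_q(y)\chi_q(y')\ne0$, then
\begin{equation}\label{noise}
\ip{b_q(y)}{b_q(y')}=(\text{a term free of }\xi)-\xi_q\ell_j^{2a}|y-y'|^2 .
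\end{equation}

\emph{Step 4: the two priors.} Let $V=\sum_{j=1}^NV_j$ and $\phi=\mathrm{id}+V/\lambda^2$, where the constant $\lambda\to1$ is fixed below. Let $\varphi(y)=\delta^ah\,\varphi_0(y/h)$, with $\varphi_0$ smooth, supported in the unit ball and equal to $y_1$ near $0$. For $\vartheta\in\{0,1\}$ define
\[
W_0=\Tw_\delta(\vartheta\,\varphi\circ\phi),\qquad W_j=\bigoplus_qO_q\big(\chi_qW_{j-1},\,b_q\big)\quad(1\le j\le N).
\]
The sum defining $W_j$ is at scale $\ell_j$, and the $O_q$ are independent Haar orthogonal matrices. By induction, $|W_j|$ is a deterministic constant of order $\ell_j^{a+1}$, and $W_j$ is a sum of maps of scales $\ell_0,\dots,\ell_j$. As $\sum\chi_qd\chi_q=0$,
\[
dW_j^2=dW_{j-1}^2+2\ip{dy}{dV_j}+|W_{j-1}|^2\ell_j^{-2}Q_\chi(y/\ell_j)+\ell_j^{2a}Q_B(y/\ell_j).
\]
Append to $(E,W_N)$ the $d$ independent twists $\Tw_{\ell_*}(V^i/\lambda)$ of the components of $V/\lambda$. They have scale $\ell_*$, since $\ell_j^{2a}\le\ell_*^a$ and $\ell_j\ge\ell_*$ for $j\le N$. Then compensate all the terms containing $Q_\chi$ or $Q_B$. These terms are deterministic and involve neither $\vartheta$ nor $\lambda$. We define $\lambda^2$ as the resulting coefficient of $dy^2$.

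We obtain a random map $\iota$ into a space whose dimension depends only on $d$ and $N$. The difference $\iota-E$ is a perturbation, and
\[
d\iota^2=\lambda^2dy^2+2\ip{dy}{dV}+\lambda^{-2}dV^2+\vartheta\,d(\varphi\circ\phi)^2=\phi^*g_\vartheta,\qquad g_\vartheta=\lambda^2dy^2+\vartheta\,d\varphi^2 .
\]
Let $P$ be the image of Lebesgue measure on $\T$ under $x-\iota(0)+\iota\circ\phi^{-1}$. In the coordinates $\phi$, its density is
\[
F_\vartheta=\lambda^{-d}(1+\vartheta\lambda^{-2}|\nabla\varphi|^2)^{-1/2}.
\]
Since $\phi(0)=o(h)$, we have $f_P(x)=\lambda^{-d}(1+\vartheta\lambda^{-2}\delta^{2a})^{-1/2}$. This is constant under each prior, and the two values differ by an amount of order $\delta^{2a}$.

\emph{Step 5: the priors are carried by the model.} The metric $g_0$ is flat. The Christoffel symbols of $g_1$ are supported in $B(0,h)$, with $|\partial^k\Gamma|\lesssim h^{\beta-1-k}$, and $\beta>2$. Let $\gamma:[0,1]\to\T$ be a geodesic with bounded initial velocity $u$. It satisfies $\dot\gamma=u+O(h|u|^2)$, so it spends a time $O(h/(|u|+h))$ in $B(0,h)$.

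We claim that $|\partial_u^k\gamma|+|\partial_u^k\dot\gamma|\lesssim h^{1-k}$ for $k\ge1$. If this holds below order $k$, then differentiating $\ddot\gamma=-\Gamma(\dot\gamma,\dot\gamma)$ gives a linear equation for $\partial^k_u\gamma$ with bounded coefficients and source $O(h^{\beta-1-k})$. Gronwall's lemma proves the claim. Inserting it in the equation again yields
\[
|\partial_u^k\ddot\gamma|\lesssim h^{\beta-1-k}(|u|+h)^2\,\mathbf 1\{\gamma\in B(0,h)\}.
\]
After two integrations, $|\partial_u^k(\exp_z(u)-z-u)|\lesssim h^{\beta-k}$ for all $k\ge0$. As $\beta>a+1$, the exponential maps are bounded in $C^{a+1}$. Also $|\partial^k(F_1-\lambda^{-d})|\lesssim h^{\beta-k}$, and by the claim the same bounds hold after composition with $\exp_z$. So the $\mathcal H^\beta$ coefficient of the density is bounded, and Section \ref{a:tools} applies.

\emph{Step 6: close pairs.} Write the observations as $x+\iota(y_i)-\iota(y_0)$, with $y_0=0$. Given $\xi$, the points $y_1,\dots,y_n$ are independent with density $\det\partial\phi\le2$. The joint law of $\xi$ and the $y_i$ does not depend on $\vartheta$. It suffices to compare the two laws of $(y_i,\iota(y_i))_{0\le i\le n}$.

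Distances in this step are in the maximum norm. Call two of the points a \emph{close pair} if they lie in $[-2h,2h]^d$ at distance less than $2\delta$. The \emph{level} of the pair is the largest $j\in\{1,\dots,N\}$ such that no third point is within $10\ell_j$ of its first point. It is $0$ if there is no such $j$.

We have $n\ell_N^d\to0$ and $n^2\ell_*^d\to0$. So, with probability tending to one, no point is within $20\ell_N$ of $y_0$ and no two points are within $2\ell_*$ of each other. The expected number of close pairs of level $j$ on this event is $O(n^2h^d\delta^d(\ell_{j+1}/\ve)^d)$. Since $d>4a$,
\[
(\ell_{j+1}/\ve)^d(\delta/\ell_j)^{4a}\asymp(\delta/\ve)^{(d(N-j)+4aj)/(N+1)}\le(\delta/\ve)^{4a_N}.
\]
By \eqref{budget},
\begin{equation}\label{sum}
\sum_{\text{close pairs}}(\delta/\ell_{\text{level}})^{4a}\to0\quad\text{in probability}.
\end{equation}
A pair of level $0$ contributes $1$ to this sum, so we may also assume that there is none. From now on we condition on such a configuration of points.

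\emph{Step 7: the observations see only a small shift of $\xi$.} Let $\{y,y'\}$ be a close pair of level $j$. A cube of scale between $\delta$ and $\ell_j$ that contains $y$ or $y'$ contains no third point. Call $\xi_q$ \emph{selected} by the pair if $q$ has scale $\ell_j$ and $\chi_q(y)\chi_q(y')\ne0$. A pair selects at most $2^d$ variables. These affect $b_q$ and $\phi$ at no other $y_i$. We condition also on all unselected variables.

By Haar invariance, the law of $(W_j(y),W_j(y'))$ given $\xi$ is determined by the Gram matrices of the vectors $(\chi_qW_{j-1},b_q)$ at $y$ and $y'$. Their diagonal entries are free of $\xi$ and $\vartheta$. By \eqref{glue} and induction,
\[
\ip{W_{j-1}(y)}{W_{j-1}(y')}=c\,\delta^{2a+2}\cos(\vartheta\Theta)+c',\qquad\Theta=\frac{\varphi\circ\phi(y)-\varphi\circ\phi(y')}{\delta^{a+1}},
\]
where $c\in[0,1]$ and $c'$ are fixed by our conditioning. By \eqref{noise}, the Gram matrices depend on $\vartheta$ and the selected variables only through
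\[
\xi_q+\vartheta\Delta_q(\xi),\qquad\Delta_q=\frac{c\,\chi_q(y)\chi_q(y')\,\delta^{2a+2}(1-\cos\Theta)}{\ell_j^{2a}|y-y'|^2},\qquad q\text{ selected}.
\]
Both $\varphi\circ\phi$ and its derivatives in the selected variables have $y$-gradient $O(\delta^a)$. So $\Theta$ and $\partial_\xi\Theta$ are $O(|y-y'|/\delta)$. As a function of the variables selected by the pair,
\begin{equation}\label{shift}
\|\Delta\|_{C^1}\lesssim(\delta/\ell_j)^{2a}=o(1).
\end{equation}

Given $\xi$, the vectors $(W_j(y),W_j(y'))$ of different pairs are independent, since they use disjoint sets of phases and matrices. They are also independent of the values of $W_0$ at the unpaired points. The law of the latter is free of $\xi$ and $\vartheta$: a set $\{\chi_q\neq0\}$ of scale $\delta$ inside $[-2h,2h]^d$ holds at most one unpaired point, and $\varphi\circ\phi$ vanishes on the other such sets. All remaining values of $W_1,\dots,W_N$ at the $y_i$ follow from the recursion, using only unselected variables and matrices not used so far. The twists of scale $\ell_*$ take values whose law is free of $\xi$ and $\vartheta$, and the other coordinates of $\iota$ are deterministic. Hence $(\iota(y_i))_i$ is obtained from the shifted variables $\xi_q+\vartheta\Delta_q$ by a Markov kernel that does not depend on $\vartheta$.

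\emph{Step 8: conclusion.} Under our conditioning, the blocks of variables selected by different pairs are independent. The block of $\{y,y'\}$ has a density proportional to
\[
\det\partial\phi(y)\,\det\partial\phi(y')\prod_q\pi_0(\xi_q)^2 .
\]
The square root $\varpi$ of this density is compactly supported and bounded in $C^1$. Extend $\Delta$ to the whole space of the block, keeping \eqref{shift}. The squared Hellinger distance between the laws of $\xi$ and $\xi+\Delta(\xi)$ is
\[
\int\Big(\varpi(\xi)-\varpi(\xi+\Delta(\xi))\sqrt{\det(I+\partial\Delta(\xi))}\Big)^2d\xi\lesssim(\delta/\ell_j)^{4a}.
\]
Squared Hellinger distances are subadditive over products and dominate squared total variation. By \eqref{sum}, the total variation between the two laws of the sample tends to $0$. Thus $\cR_n\gtrsim\delta^{2a}\asymp n^{-2at}$, with $2at$ as close to $\rho_3$ as we wish.

It remains to make the conditions on $L,f_{\min},f_{\max}$ independent of $N$. The exponent $\rho_3$ is continuous in $(a,\beta)$, and the inequalities $d>4a$ and $\beta>2a$ are strict. We may therefore run the construction with slightly larger values of $a$ and $\beta$. Then $\iota-E$, $\phi-\mathrm{id}$ and $\exp_z(u)-z-u$ tend to $0$ in the original $C^{a+1}$ norm. The density tends to $1$, and its original $\mathcal H^\beta$ coefficient tends to $0$. For large $n$, the bounds of Section \ref{a:tools} then depend only on $E$. \qed

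\end{document}
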